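# Sharp heat kernel estimates for shot-down processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A jump process is shot down when one of its jumps, drawn as a line segment, meets the complement of a given domain. We prove sharp two-sided estimates of the resulting heat kernel, up to the boundary and for all times, above Lipschitz graphs and in bounded Lipschitz domains. The underlying process may be any symmetric stable-like process with measurable coefficients. Above a Lipschitz graph the kernel is comparable to a product of two survival probabilities, the free heat kernel, and the probability that two independent particles see each other. In a bounded Lipschitz domain it is comparable to a finite sum of convolutions of such products, and its order in small time is governed by the link distance. For the fractional Laplacian in dimension $d\ge2$ we also prove that the Harnack inequality holds in all domains if and only if $d<1+\alpha$.

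## Introduction

Let $D\subset\mathbb R^d$, $d\ge 2$, be open and let $X=(X_t,t\ge0)$ be a jump process. If the jumps are straight flights and $D^c$ is an obstacle, then the first collision occurs at the *shot-down time*
$$\sigma=\sigma_D=\inf\{t>0:[X_{t-},X_t]\not\subset D\}.$$
The process killed at $\sigma$ is called the *shot-down process*. We denote its heat kernel by $\hat p$, and that of $X$ by $p$. We say that $z$ *sees* $w$ if $[z,w]\subset D$.

The model was introduced by Bogdan, Jastrzębski, Kassmann, Kijaczko and Popławski [4] for the isotropic $\alpha$-stable process. For bounded $C^{1,1}$ domains they proved that the Green function is comparable to that of the Dirichlet fractional Laplacian, while the two heat kernels are comparable only if $D$ is convex. The actual size of $\hat p$ in nonconvex domains remained unknown. They also left open the case of Lipschitz sets and of more general processes, and obtained only partial results on harmonic functions.

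Our goal is to determine $\hat p$ up to multiplicative constants. We do so in Lipschitz domains, for every symmetric jump intensity comparable to $|x-y|^{-d-\alpha}$.

Section 1 contains the setting and the construction of $\hat p$. In Section 2 we study the survival probability. In Section 3 we factorize the heat kernel, and in Section 4 we estimate it in bounded domains. Section 5 is devoted to the Harnack inequality.

We now describe the results. Let
$$S_t(x)=\mathbb P_x(\sigma>t),\qquad V_t(x,y)=\iint_{[z,w]\subset D}p(t,x,z)\,p(t,y,w)\,dz\,dw .$$
Thus $V_t(x,y)$ is the probability that two independent free particles, started at $x$ and $y$, see each other at time $t$. In Theorem 3.1 we prove that above a Lipschitz graph, for all $t>0$ and $x,y\in D$,
$$\hat p(t,x,y)\approx S_t(x)\,S_t(y)\,p(t,x,y)\,V_t(x,y). \tag{0.1}$$
We also compute $V_t$, up to constants, from the profile of the graph over the segment $[x,y]$. The result shows that three large jumps always suffice, and Example 3.7 shows that all three may be needed.

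In a bounded Lipschitz domain, (0.1) holds when $t$ is small and $|x-y|$ is less than a fixed $\rho>0$. Let $K$ be the right-hand side of (0.1) multiplied by $\mathbf 1_{|x-y|<\rho}$. For nonnegative kernels $a,b$ define
$$(a\star b)(t,x,y)=\int_0^t\iint_{[z,w]\subset D}a(s,x,z)\,b(t-s,w,y)\,dz\,dw\,ds .$$
This product is associative. We let $a^{(0)}=a$ and $a^{(n)}=a^{(n-1)}\star a$. Theorem 4.1 states that for small $t$ and all $x,y\in D$,
$$\hat p\approx K^{(0)}+K^{(1)}+\dots+K^{(N)},\tag{0.2}$$
where $N-2$ is the link diameter of $D$. It also gives the estimate for the remaining times. Both sides of (0.2) are evaluated at the same $t$, and the constants are purely multiplicative.

For the isotropic stable process in a $C^{1,1}$ domain the factor $S_t$ is explicit (Remark 4.6). In general it is not, as is already the case for the killed process. For generic domains and almost all $x,y$, we deduce that $\hat p(t,x,y)$ is of order $t^n$, where $n$ is the least number of segments joining $x$ and $y$ in $D$ (Corollary 4.7 and Remark 4.8).

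In Theorem 5.1 we turn to harmonic functions of the shot-down isotropic stable process. The Harnack inequality holds above Lipschitz graphs. If $d=2$ and $\alpha>1$, it holds in all open sets. For all other $d$ and $\alpha$ it fails in a ball with $d$ spherical holes.

Let us discuss earlier work. Factorization of heat kernels by survival probabilities goes back to Varopoulos [19]. For the killed stable process it is due to Bogdan, Grzywny and Ryznar [3], after the $C^{1,1}$ estimates of Chen, Kim and Song [6]. Extensions include [10, 12, 13]. In those papers the jump intensity is at least of stable size between any two points of $D$, and there is no factor like $V_t$. The closest result is that of Cho, Kim, Song and Vondraček [11], on intensities decaying at the boundary of a half-space. They found that two jumps may dominate, and they evaluate the intensity at points lifted from the boundary, as we do. Our intensity vanishes on an open set of pairs, determined by the shape of the obstacle.

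That the number of jumps controls densities in small time is an idea of Léandre and Picard, see [17, 18]; see also Kang [14] for jumps restricted to cones. We separate large and small jumps as in Barlow, Grigor'yan and Kumagai [1]. Quadratic forms with a visibility constraint were introduced by Kassmann and Wagner [15]; we do not treat their censored process.

The threshold $d<1+\alpha$ is that of integrability of the Riesz kernel along a line, which plays a similar role for anisotropic stable processes in Bogdan and Sztonyk [5]. As far as we recall, an early preprint version of [4] announced that the Harnack inequality may fail. The published version contains only a lower bound comparing infima. What we claim in this direction is the exact dichotomy of Theorem 5.1.

## 1. Preliminaries

Throughout, $d\ge2$, $0<\alpha<2$, and $J$ is a symmetric Borel function with
$$\Lambda^{-1}|x-y|^{-d-\alpha}\le J(x,y)\le\Lambda|x-y|^{-d-\alpha}.$$
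Let $X$ be the symmetric pure jump process on $\mathbb R^d$ with jump intensity $J$. The isotropic $\alpha$-stable process is an example. We use the following results of Chen and Kumagai [7, 8].

The process $X$ is a conservative Hunt process which can start at every point. It has a symmetric, jointly continuous transition density with
$$p(t,x,y)\approx t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}},\qquad t>0,\ x,y\in\mathbb R^d.\tag{1.1}$$
For stopping times $\tau$ and functions $f\ge0$ vanishing on the diagonal, we have the Lévy system formula
$$\mathbb E_x\sum_{0<s\le\tau}f(s,X_{s-},X_s)=\mathbb E_x\int_0^\tau\!\!\int f(s,X_s,w)J(X_s,w)\,dw\,ds.\tag{1.2}$$
If $\tau_B$ denotes the first exit time from $B$, then
$$\mathbb P_x(\tau_{B(x,r)}\le t)\le Ctr^{-\alpha}.\tag{1.3}$$
We fix $M_0\ge1$ such that
$$\mathbb P_x(\tau_{B(x,r/2)}>t)\ge\tfrac12\quad\text{whenever } r\ge M_0t^{1/\alpha}.\tag{1.4}$$

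We write $\delta(x)=\operatorname{dist}(x,D^c)$, $v(z,w)=\mathbf 1_{[z,w]\subset D}$ and $x=(\tilde x,x_d)$. The sign $\approx$ means that the ratio lies between two positive constants. Unless stated otherwise, constants depend only on $d,\alpha,\Lambda$ and the Lipschitz constant $L$ introduced below.

### 1.1. Construction of the heat kernel

For $0<\lambda\le\infty$ consider the open symmetric set $F_\lambda=\{(z,w):[z,w]\subset D,\ |z-w|<\lambda\}$. By the debut theorem,
$$\zeta_\lambda=\inf\{t>0:(X_{t-},X_t)\notin F_\lambda\}$$
is a stopping time, and $\zeta_\infty=\sigma$. Let $X_{0-}=X_0\in D$. By right continuity, $\zeta_\lambda>0$ and the infimum is attained when it is finite. Hence
$$\{\zeta_\lambda>t\}=\{(X_{s-},X_s)\in F_\lambda\text{ for all }0\le s\le t\}.\tag{1.5}$$
Let $Q_tf(x)=\mathbb E_x[t<\zeta_\lambda;f(X_t)]$ for $x\in D$. For $\lambda=\infty$ we write $\hat P_t$ instead of $Q_t$.

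**Lemma 1.1.** *If $f$ is bounded, then $Q_tf$ is continuous on $D$. The semigroup $Q_t$ has a density $q_\lambda(t,x,y)$ which is symmetric, continuous in each space variable, and satisfies the Chapman–Kolmogorov equation. With $\hat p=q_\infty$ we have $q_\lambda\le\hat p\le p$ and, for $\lambda<\infty$,*
$$\hat p\le q_\lambda+\Lambda\lambda^{-d-\alpha}\,q_\lambda\star\hat p.\tag{1.6}$$

*Proof.* By (1.5), $Q_t$ is a semigroup. Under $\int\mathbb P_x\,dx$ the paths $(X_s)_{s\le t}$ and $(X_{(t-s)-})_{s\le t}$ have the same law, and the event (1.5) is almost surely invariant under this reversal. So $Q_t$ is symmetric.

Let $P_s$ be the semigroup of $X$. For $s<t$ and $x\in D$, (1.3) gives
$$|Q_tf(x)-P_sQ_{t-s}f(x)|\le\|f\|_\infty\mathbb P_x(\zeta_\lambda\le s)\le C\|f\|_\infty\, s\,(\delta(x)\wedge\lambda)^{-\alpha}.$$
Since $P_sQ_{t-s}f$ is continuous, so is $Q_tf$.

Choose a jointly measurable density $\tilde q\le p$ of $Q_t$ and put
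$$q_\lambda(t,x,y)=\int_D\tilde q(t/2,x,z)\,\tilde q(t/2,y,z)\,dz=Q_{t/2}[\tilde q(t/2,x,\cdot)](y).$$
This function is symmetric, continuous in $y$, and at most $p$. It is a density of $Q_t$ by the symmetry of $Q_{t/2}$. The Chapman–Kolmogorov equation and $q_\lambda\le\hat p$ hold for almost all $y$, hence for all $y$.

On $\{\zeta_\lambda\le t<\sigma\}$, at time $\zeta_\lambda$ the process makes a jump of length at least $\lambda$ between points which see each other. So the strong Markov property and (1.2) give (1.6) for almost all $y$. By dominated convergence,
$$y\mapsto\int_0^t\hat P_{t-s}\varphi_s(y)\,ds\ \text{ is continuous on $D$ if the $\varphi_s$ are uniformly bounded.}\tag{1.7}$$
Thus $q_\lambda\star\hat p$ is continuous in $y$, and (1.6) holds everywhere. ∎

For the isotropic stable process in a Lipschitz set, $\hat p$ is the kernel of [4], because both are continuous densities of $\hat P_t$.

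### 1.2. Lipschitz sets

A *special Lipschitz domain* is a set $D'=\{x:x_d>g(\tilde x)\}$, in some Cartesian coordinates, where $g$ has Lipschitz constant $L$. We denote by $e$ the unit vector of the last axis.

**Definition 1.2.** An open set $D$ is *Lipschitz at scale* $R\in(0,\infty]$ if for every $x_0\in D$ there is a special Lipschitz domain $D'$ with $D\cap B(x_0,R)=D'\cap B(x_0,R)$. We call $(D',e)$ a *chart* at $x_0$.

For $R=\infty$ this means that $D$ is a special Lipschitz domain. Every bounded Lipschitz domain is Lipschitz at some finite scale.

Let $\Gamma=\{u:u_d>L|\tilde u|\}$ and $\kappa=\frac14(1+L^2)^{-1/2}$. Then $B(he,4\kappa h)\subset\Gamma$ for $h>0$. Since $\Gamma\cup\{0\}$ is convex and $D'+\Gamma\subset D'$, visibility is monotone:
$$[z,w]\subset D'\ \text{ and }\ z'-z,\ w'-w\in\Gamma\cup\{0\}\quad\Longrightarrow\quad[z',w']\subset D'.\tag{1.8}$$
This is the key geometric fact. We denote $A(x,h)=B(x+he,\kappa h)$.

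**Lemma 1.3.** *Fix a chart at $x_0$. Let $x\in D\cap B(x_0,R/4)$, $0<h\le R/4$ and $z\in A(x,h)$. Then $B(z,\kappa h)\subset D$. Moreover, every $z'\in B(z,\kappa h)$ sees every $u\in D\cap B(x,\kappa h)$, and $h/4\le|z'-u|\le2h$.*

*Proof.* We have $z'-u\in B(he,3\kappa h)\subset\Gamma$ and $u,z'\in B(x_0,R)$. Apply (1.8) to the segment $[u,u]$. ∎

## 2. The survival probability

In Sections 2–4 the set $D$ is Lipschitz at scale $R$, and $T=(\kappa R/(4M_0))^\alpha\in(0,\infty]$. The bounds in Lemmas 2.1 and 2.2 have counterparts for killed processes in [3, 10, 13]. We prove them without using a boundary Harnack principle or the generator.

**Lemma 2.1.** *There is $\eta\in(0,1)$ such that*
$$S_s(x)\le\eta^{-1}(t/s)^{1-\eta}S_t(x),\qquad 0<s\le t\le T,\ x\in D.$$

*Proof.* We first show that, for some $\eta\in(0,1/2]$,
$$I(t):=\int_0^tS_s(x)\,ds\le\eta^{-1}tS_t(x),\qquad t\le T.\tag{2.1}$$
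Let $r=M_0t^{1/\alpha}$ and $E=\{\delta\ge r\}$. By (1.4), $S_t\ge1/2$ on $E$, so we may assume $x\notin E$. Let $H$ be the hitting time of the closed set $E$, and let $\pi=\mathbb P_x(H\le t,\ H<\sigma)$. The strong Markov property gives $S_t(x)\ge\pi/2$.

By Lemma 1.3, every $z\in D$ sees the ball $A(z,r/\kappa)$, and this ball lies in $E$. Hence $\int_Ev(z,w)J(z,w)\,dw\ge c/t$. Up to time $H\wedge\sigma\wedge t$ there is at most one jump into $E$ with $v=1$, and if there is one, then $H\le t$ and $H<\sigma$. By (1.2),
$$\pi\ge(c/t)\,\mathbb E_x[H\wedge\sigma\wedge t].$$
Therefore $I(t)=\mathbb E_x[\sigma\wedge t]\le\mathbb E_x[H\wedge\sigma\wedge t]+t\pi\le Ct\pi$, which proves (2.1).

By (2.1), $s^{-\eta}I(s)$ is nondecreasing for $s\le T$. So $sS_s(x)\le I(s)\le(s/t)^\eta I(t)\le\eta^{-1}(s/t)^\eta\,tS_t(x)$. ∎

In particular $S_{t/2}\approx S_t$. Also, for $n\ge1$ and $t\le T$,
$$\int_{s_0+\dots+s_n=t,\ s_i>0}S_{s_0}(x)S_{s_n}(y)\,ds_1\cdots ds_n\le C_nt^nS_t(x)S_t(y).\tag{2.2}$$

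**Lemma 2.2.** *For $t\le T$ and $x,y\in D$ we have $\hat p(t,x,y)\le CS_t(x)S_t(y)p(t,x,y)$.*

*Proof.* Let $\bar p$ be the right-hand side of (1.1). Fix $x$ and let $\Phi(t)=\sup_y\hat p(t,x,y)/\bar p(t,x,y)$. This function is bounded. For $0<\varepsilon\le1/2$ write
$$\hat p(t,x,y)=\int_D\hat p(\varepsilon t,x,z)\,\hat p(t-\varepsilon t,z,y)\,dz .$$
If $|x-y|\le t^{1/\alpha}$, or if $|z-x|\le|x-y|/2$, then the second factor is at most $C\bar p(t,x,y)$. In the remaining case the first factor is at most $2^{d+\alpha}\varepsilon\,\Phi(\varepsilon t)\,\bar p(t,x,y)$. Hence
$$\Phi(t)\le CS_{\varepsilon t}(x)+2^{d+\alpha}\varepsilon\,\Phi(\varepsilon t).$$
Choose $\varepsilon$ with $2^{d+\alpha}\varepsilon^\eta=1/2$. Iteration and Lemma 2.1 yield
$$\Phi(t)\le C\sum_{k\ge0}(2^{d+\alpha}\varepsilon)^kS_{\varepsilon^{k+1}t}(x)\le C'S_t(x)\sum_{k\ge0}2^{-k}.$$
Thus $\hat p(t,x,y)\le CS_t(x)p(t,x,y)$. Applying this at time $t/2$ at both ends of the Chapman–Kolmogorov equation gives the result. ∎

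We next show that paths without long jumps are negligible, also near the boundary.

**Lemma 2.3.** *For every $n\ge1$ there are $m=m(n)$ and $C_n$ such that*
$$q_\lambda(t,x,y)\le C_nS_t(x)S_t(y)\,t^{-d/\alpha}(t/\lambda^\alpha)^n\qquad\text{if } t\le T\wedge\lambda^\alpha\text{ and }|x-y|\ge m\lambda.$$

*Proof.* Let $a=t/\lambda^\alpha\le1$ and fix an integer $k\ge n+n/\eta$. Let $T_0=0$, and let $T_{i+1}$ be the first exit time from $B(X_{T_i},\lambda)$ after $T_i$. If $T_{i+1}<\zeta_\lambda$, then $|X_{T_{i+1}}-X_{T_i}|<2\lambda$. So, by (1.3) and the strong Markov property,
$$\mathbb P_z(\zeta_\lambda>u,\ |X_u-z|\ge2k\lambda)\le\mathbb P_z(T_k\le t)\le(Ca)^k,\qquad u\le t,\ z\in D.$$
Let $\varepsilon=a^{n/\eta}$ and $s=\varepsilon t/2$. By the Markov property at time $s$ and Lemmas 2.2 and 2.1,
$$\begin{aligned}\mathbb P_x\big(\zeta_\lambda>t/2,\ |X_{t/2}-x|\ge(2k+1)\lambda\big)&\le\mathbb P_x(\sigma>s,\ |X_s-x|\ge\lambda)+S_s(x)(Ca)^k\\&\le C_nS_t(x)\,\varepsilon^{\eta-1}(\varepsilon a+a^k)\le2C_nS_t(x)\,a^n .\end{aligned}$$
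Take $m=4k+2$ and write $q_\lambda(t,x,y)=\int q_\lambda(t/2,x,z)\,q_\lambda(t/2,z,y)\,dz$. Every $z$ is at distance at least $(2k+1)\lambda$ from $x$ or from $y$. On the first set use the last display and the bound $q_\lambda(t/2,z,y)\le CS_t(y)t^{-d/\alpha}$ from Lemma 2.2. The second set is treated symmetrically. ∎

## 3. The factorization

Given $t>0$, points $x,y\in D$ and a chart $(D',e)$ at $x$, we let $h_i=2^it^{1/\alpha}$ for $i=0,1,\dots$, and
$$\mathcal I=\{(i,j):[x+h_ie,\ y+h_je]\subset D'\},\qquad W_t(x,y)=\sum_{(i,j)\in\mathcal I}2^{-\alpha(i+j)} .$$
The term $(i,j)$ describes a path which jumps up by about $h_i$, flies over the obstacle, and jumps down by about $h_j$. Here is the main result of this section.

**Theorem 3.1.** *Let $D$ be Lipschitz at scale $R$. There is $\varepsilon_0=\varepsilon_0(d,\alpha,\Lambda,L)>0$ such that, with $\rho=\varepsilon_0R$,*
$$\hat p(t,x,y)\approx S_t(x)S_t(y)\,p(t,x,y)\,V_t(x,y)\qquad\text{and}\qquad V_t(x,y)\approx W_t(x,y)$$
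*for $0<t\le\rho^\alpha$ and all $x,y\in D$ with $|x-y|\le\rho$. In a special Lipschitz domain this holds for all $t>0$ and $x,y\in D$.*

The proof follows three lower bounds and an estimate of visibility.

### 3.1. Lower bounds

**Lemma 3.2.** *Let $r\ge M_0t^{1/\alpha}$ and $B=B(z,r)\subset D$. Suppose that $E\subset D\setminus B$ is Borel and $v=1$ on $B\times E$. Then*
$$\hat p(t,x,z)\ge\tfrac12\inf_{B\times E}J\cdot\int_0^t\hat P_s\mathbf 1_E(x)\,ds,\qquad x\in D.$$

*Proof.* Let $\tau=\tau_{B(z,r/2)}$ and $f\ge0$. Under $\mathbb P_z$, if $X_\tau\in E$, then $\tau<\sigma$. By the strong Markov property, (1.2) and (1.4),
$$\hat P_tf(z)\ge\mathbb E_z\int_0^{\tau\wedge t}\!\!\int_EJ(X_s,w)\,\hat P_{t-s}f(w)\,dw\,ds\ge\tfrac12\inf_{B\times E}J\cdot\int_0^t\!\!\int_E\hat P_sf(w)\,dw\,ds .$$
By symmetry this gives the claim for almost all $x$. By (1.7) it holds for all $x$. ∎

**Lemma 3.3.** *There is $M_1\ge1$ such that $\hat p(t,z,w)\ge c\,p(t,z,w)$ whenever $\operatorname{dist}([z,w],D^c)\ge M_1t^{1/\alpha}$.*

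*Proof.* Let $r=M_0t^{1/\alpha}$ and $M_1\ge8M_0$. Suppose first that $|z-w|\ge2r$. The $r$-neighbourhood of $[z,w]$ is a convex subset of $D$, so Lemma 3.2 applies with $x=w$ and $E=B(w,r)$. By (1.4) it gives $\hat p(t,z,w)\ge ct|z-w|^{-d-\alpha}$.

For $|z-w|<2r$ let $B=B(z,M_1t^{1/\alpha}/2)$, so that $\tau_B\le\sigma$. By the strong Markov property and (1.1), for almost all $w\in B(z,2r)$,
$$\hat p(t,z,w)\ge p(t,z,w)-\mathbb E_z[\tau_B<t;\,p(t-\tau_B,X_{\tau_B},w)]\ge p(t,z,w)-CM_1^{-d-\alpha}t^{-d/\alpha}.$$
For large $M_1$ this is at least $p(t,z,w)/2$. Continuity extends the bound to all such $w$. ∎

**Lemma 3.4.** *There is $M_2\ge M_0/\kappa$ with the following property. Fix a chart at $x_0$, and let $x\in D\cap B(x_0,R/4)$ and $M_2t^{1/\alpha}\le h\le R/4$. Then*
$$\hat p(t,x,z)\ge cS_t(x)\,t\,h^{-d-\alpha},\qquad z\in A(x,h).$$

*Proof.* The assumptions imply $t\le T$. Let $E=D\cap B(x,\kappa h)$. By Lemma 2.2, if $M_2$ is large, then for $s\le t$,
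$$\hat P_s\mathbf 1_E(x)\ge S_s(x)\big(1-Ct(\kappa h)^{-\alpha}\big)\ge S_t(x)/2 .$$
Now use Lemma 3.2 with $r=\kappa h$, as permitted by Lemma 1.3. ∎

### 3.2. Visibility

Fix an integer $k$ with $2^k\kappa\ge M_1\vee M_2$, and let $\varepsilon_0=2^{-k-4}\kappa$. Let $t,x,y$ be as in Theorem 3.1, and write $W=W_t(x,y)$. Put $r=t^{1/\alpha}+|x-y|$, so that $p(t,x,y)\approx tr^{-d-\alpha}$.

Let $i_*$ be the least integer with $\kappa h_{i_*}\ge r$. Then $h_{i_*}<2r/\kappa$ and $h_{i_*+k}\le R/4$. In particular $t\le T$ and $|x-y|<R/4$. Denote
$$\mathcal I_*=\{(i,j)\in\mathcal I:i,j\le i_*\},\qquad A_i=A(x,h_{i+k}),\qquad A'_j=A(y,h_{j+k}).$$
Since $\kappa\le1/4$, the sets $A_i\times A_j'$ are pairwise disjoint.

**Lemma 3.5.**

(a) *$W\ge ctr^{-\alpha}$ and $W\approx\sum_{(i,j)\in\mathcal I_*}2^{-\alpha(i+j)}$.*

(b) *If $s,s'\le t$, then $\iint p(s,x,z)\,p(s',y,w)\,v(z,w)\,dz\,dw\le CW$.*

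(c) *If $(i,j)\in\mathcal I_*$, $z\in A_i$ and $w\in A'_j$, then $\operatorname{dist}([z,w],D^c)\ge M_1t^{1/\alpha}$ and $|z-w|\le Cr$.*

*Proof.* (a) The vector $(x+h_{i_*}e)-(y+h_0e)$ is within distance $r\le\kappa h_{i_*}$ of $h_{i_*}e$, so it lies in $\Gamma$. By (1.8), $(i_*,0)\in\mathcal I_*$. This pair contributes $2^{-\alpha i_*}\approx tr^{-\alpha}$. All pairs with $i\vee j>i_*$ together contribute at most $C2^{-\alpha i_*}$.

(b) The pairs with $z$ or $w$ outside $B(x,R)$ contribute at most $CtR^{-\alpha}\le CW$. Let $z,w\in B(x,R)$ see each other, so that $[z,w]\subset D'$. Let $i,j\ge0$ be the least integers with $|z-x|\le h_i$ and $|w-y|\le h_j$. Since $h_i\le\kappa h_{i+k}$, we have $x+h_{i+k}e-z\in\Gamma$. Likewise $y+h_{j+k}e-w\in\Gamma$. By (1.8), $(i+k,j+k)\in\mathcal I$. By (1.1), the pairs $(z,w)$ with given $(i,j)$ have mass at most $C2^{-\alpha(i+j)}$. Summation gives the bound $C2^{2\alpha k}W$.

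(c) Let $|u|<M_1t^{1/\alpha}$ and $h=h_{i+k}$. Both $|u|$ and $h_i$ are at most $\kappa h$. Hence $z+u-(x+h_ie)\in B(he,3\kappa h)\subset\Gamma$. Likewise $w+u-(y+h_je)\in\Gamma$. By (1.8), $[z+u,w+u]\subset D'$. This segment lies in $B(x,R)$, hence in $D$. The bound on $|z-w|$ follows from $h_{i_*+k}\le Cr$. ∎

*Proof of Theorem 3.1.* By (1.1), $\int_{A_i}p(t,x,z)\,dz\ge c2^{-\alpha i}$, and similarly for $A_j'$. So Lemma 3.5(a) and (c) give $V_t(x,y)\ge cW$, while (b) gives $V_t(x,y)\le CW$.

*Lower bound.* By the Chapman–Kolmogorov equation,
$$\hat p(t,x,y)\ge\sum_{(i,j)\in\mathcal I_*}\int_{A_i}\int_{A_j'}\hat p(t/3,x,z)\,\hat p(t/3,z,w)\,\hat p(t/3,w,y)\,dw\,dz .$$
By Lemmas 3.3 and 3.5(c), the middle factor is at least $ctr^{-d-\alpha}$. By Lemma 3.4, the outer factors have integrals at least $cS_t(x)2^{-\alpha i}$ and $cS_t(y)2^{-\alpha j}$. Lemma 3.5(a) now gives
$$\hat p(t,x,y)\ge cS_t(x)S_t(y)\,tr^{-d-\alpha}\,W.$$

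*Upper bound.* Take $m$ from Lemma 2.3 for $n=2+d/\alpha$. If $|x-y|\le mt^{1/\alpha}$, then $W\ge c$ by Lemma 3.5(a), and Lemma 2.2 suffices. Otherwise we use (1.6) with $\lambda=|x-y|/m\approx r$. By Lemmas 2.3 and 3.5(a),
$$q_\lambda(t,x,y)\le CS_t(x)S_t(y)\,t^2r^{-d-2\alpha}\le CS_t(x)S_t(y)\,tr^{-d-\alpha}\,W .$$
By Lemmas 2.2 and 3.5(b), and by (2.2),
$$\lambda^{-d-\alpha}(q_\lambda\star\hat p)(t,x,y)\le Cr^{-d-\alpha}W\int_0^tS_s(x)S_{t-s}(y)\,ds\le CS_t(x)S_t(y)\,tr^{-d-\alpha}\,W. \qquad∎$$

### 3.3. Examples

Let $D=\{x_d>g(\tilde x)\}$. For $z=(1-s)x+sy$ let $\phi(s)=g(\tilde z)-z_d$. Then $(i,j)\in\mathcal I$ means that $(1-s)h_i+sh_j>\phi(s)$ for all $s\in[0,1]$.

**Example 3.6** (a re-entrant edge). Let $g(\tilde x)=-|x_1|$, and let $a=\max\phi_+$ be the height of the obstacle above $[x,y]$. Every $(i,j)\in\mathcal I$ has $h_i\vee h_j>a$. Conversely, $\phi$ is negative at $0$ and $1$ and is piecewise affine with at most one break point. If that point is, say, in $(0,1/2]$, then $(i,0)\in\mathcal I$ whenever $h_i\ge2a$. Therefore, for all $t>0$ and $x,y\in D$,
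$$\hat p(t,x,y)\approx S_t(x)S_t(y)\,p(t,x,y)\,\big(1\wedge t/a^{\alpha}\big).$$

**Example 3.7** (three jumps). Let $d=2$ and $g(x_1)=-(|x_1|-1)_+$. For $0<a<1$ take $x=(-1-2a,-a)$, $y=(1+2a,-a)$ and $t\le a^\alpha$. Then $S_t(x)\approx S_t(y)\approx1$ by (1.4) and Lemma 2.1.

With $s_0=a/(1+2a)$, the condition $(i,j)\in\mathcal I$ reads
$$(1-s_0)h_i+s_0h_j>a\quad\text{and}\quad s_0h_i+(1-s_0)h_j>a.$$
It holds if $h_i\wedge h_j>a$ or $h_i\vee h_j>3$. It implies that $h_i\wedge h_j>a/2$ or $h_i\vee h_j>1/2$. Hence $W\approx t+t^2a^{-2\alpha}$ and
$$\hat p(t,x,y)\approx t^2+t^3a^{-2\alpha}.$$
For $a^{2\alpha}\ll t\le a^\alpha$ the three-jump term dominates, although two segments suffice to join $x$ and $y$.

## 4. The heat kernel in bounded domains

In this section $D$ is a bounded connected Lipschitz set, and constants may also depend on $D$. The *link distance* $\ell(x,y)$ is the least $n\ge1$ such that $x$ and $y$ are joined by a polygonal line in $D$ with $n$ segments, possibly degenerate. The *link diameter* $\ell_D=\sup\ell$ is finite, by Lemma 4.2 below. With $\rho$ from Theorem 3.1, we let
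$$N=\ell_D+2,\qquad K(t,x,y)=S_t(x)S_t(y)\,p(t,x,y)\,V_t(x,y)\,\mathbf 1_{|x-y|<\rho}.$$

**Theorem 4.1.** *There is $t_0>0$ such that, for all $x,y\in D$,*
$$\hat p(t,x,y)\approx\begin{cases}\displaystyle\sum_{n=0}^NK^{(n)}(t,x,y),&0<t\le t_0,\\[2mm] e^{-\mu t}S_{t_0}(x)S_{t_0}(y),&t\ge t_0,\end{cases}$$
*where $e^{-\mu t}$ is the principal eigenvalue of $\hat P_t$ on $L^2(D)$.*

We need four lemmas.

**Lemma 4.2.** *We have $\ell_D<\infty$, and there is $t_1\in(0,T\wedge1]$ such that*
$$\hat p(t,x,y)\ge ct^NS_t(x)S_t(y),\qquad t\le t_1,\ x,y\in D.$$

*Proof.* Let $\varepsilon_n(z,w)$ be the supremum of the distances to $D^c$ of polygonal lines with $n$ segments joining $z$ and $w$. This function is continuous, and it is positive exactly when $\ell(z,w)\le n$.

Suppose that $\varepsilon_n(z,w)>\varepsilon\ge2M_1t^{1/\alpha}$ and $t\le1$. In the Chapman–Kolmogorov equation we integrate over the $\varepsilon/2$-neighbourhoods of the inner vertices of a suitable polygonal line. Since $p(t,\cdot,\cdot)\ge ct$ on $D\times D$, Lemma 3.3 gives
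$$\hat p(nt,z,w)\ge c_n\varepsilon^{d(n-1)}t^n.\tag{4.1}$$

The set $E=\{\delta\ge\kappa R/4\}$ is compact. As $D$ is connected, the increasing open sets $\{\varepsilon_n>0\}$ cover $E\times E$. So $\ell$ is bounded on $E\times E$. By Lemma 1.3, every $x\in D$ sees the ball $A(x,R/4)\subset E$. Hence $\ell_D<\infty$, and $\varepsilon_{\ell_D}$ has a positive minimum on $E\times E$.

Now split $t$ into the parts $t/N$, $\ell_Dt/N$ and $t/N$, and integrate over $A(x,R/4)\times A(y,R/4)$, using charts at $x$ and at $y$. Apply Lemma 3.4 to the two outer factors and (4.1) to the middle one. ∎

**Lemma 4.3.** *Let $n\ge1$ and $t\le T$. Suppose that symmetric kernels $a_0,\dots,a_n\ge0$ satisfy $\int_Da_i(s,x,z)\,dz\le\gamma_iS_s(x)$ for $s\le t$ and $x\in D$. Then*
$$(a_0\star\dots\star a_n)(t,x,y)\le C_n\gamma_0\cdots\gamma_n\,t^nS_t(x)S_t(y).$$

*Proof.* Drop the visibility constraints. The integral in space then splits into a product, which is at most $\gamma_0\cdots\gamma_n|D|^{n-1}S_{s_0}(x)S_{s_n}(y)$. Use (2.2). ∎

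**Lemma 4.4.** *For $1\le n\le N$ and $t\le t_1$ we have $\hat p^{(n)}\le C\hat p$.*

*Proof.* Let $\varphi(z,w)=1/J(z,w)$ for distinct $z,w\in D$, and $\varphi=0$ otherwise. Then $b=\sup\varphi<\infty$. Put $Z_0=1$ and
$$Z_n=\sum_{0<s_1<\dots<s_n\le t}\ \prod_{i=1}^n\varphi(X_{s_i-},X_{s_i}).$$
For $f\ge0$ let $u_n(t,x)=\mathbb E_x[t<\sigma;\,Z_nf(X_t)]$. We apply the strong Markov property at the jump time $s_1$, and then (1.2):
$$\begin{aligned}u_n(t,x)&=\mathbb E_x\sum_{0<s\le t\wedge\sigma}(v\varphi)(X_{s-},X_s)\,u_{n-1}(t-s,X_s)\\&=\int_0^t\!\!\iint\hat p(s,x,z)\,v(z,w)\,u_{n-1}(t-s,w)\,dz\,dw\,ds .\end{aligned}$$
By induction, $u_n(t,x)=\int\hat p^{(n)}(t,x,y)f(y)\,dy$.

Clearly $Z_n\le Z_1^n$. Choosing $N$ distinct jumps one after another, we get $N!\,Z_N\ge\prod_{i=0}^{N-1}(Z_1-ib)_+$. So $N!\,Z_N\ge(Z_1/2)^N$ when $Z_1\ge2Nb$. It follows that $Z_n\le C(1+Z_N)$.

Hence $\hat p^{(n)}\le C(\hat p+\hat p^{(N)})$ for almost all $y$, and for all $y$ by (1.7). Finally, $\hat p^{(N)}\le Ct^NS_t(x)S_t(y)\le C'\hat p$ by Lemmas 4.3 and 4.2. ∎

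**Lemma 4.5.** *For $\varepsilon>0$ let $k_\varepsilon=\hat p\,\mathbf 1_{|x-y|<\varepsilon}$. There are $t_\varepsilon>0$ and $C_\varepsilon$ such that $\hat p\le C_\varepsilon\sum_{n=0}^Nk_\varepsilon^{(n)}$ for $t\le t_\varepsilon$ and $x,y\in D$.*

*Proof.* The constants in this proof depend on $\varepsilon$. Take $m$ from Lemma 2.3 for the exponent $N+1+d/\alpha$. Let $\lambda=\varepsilon/m$, $q=q_\lambda$ and $t\le t_1\wedge\lambda^\alpha$. Then $q\le k_\varepsilon+k'$, where
$$k'(s,x,y)=Cs^{N+1}S_s(x)S_s(y),\qquad s\le t.$$
Iterating (1.6), we obtain
$$\hat p\le C\sum_{n=0}^Nq^{(n)}+C\hat p^{(N+1)}.$$
Expand $(k_\varepsilon+k')^{(n)}$. By Lemma 4.3, every product containing $k'$ is at most $Ct^{N+1}S_t(x)S_t(y)$, and so is $\hat p^{(N+1)}$. By Lemma 4.2,
$$\hat p\le C\sum_{n=0}^Nk_\varepsilon^{(n)}+Ct\,\hat p .$$
For small $t$ the last term is absorbed by the left-hand side. ∎

*Proof of Theorem 4.1.* Let $t_0=t_1\wedge t_\rho\wedge\rho^\alpha$. By Theorem 3.1, $K\approx k_\rho\le\hat p$ for $t\le t_0$. So Lemma 4.5 gives the upper bound for $t\le t_0$, and Lemma 4.4 gives the lower bound.

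By Lemmas 2.2 and 4.2, $\hat p(t_0,x,y)\approx S_{t_0}(x)S_{t_0}(y)>0$. Thus $\hat P_{t_0}$ is compact and self-adjoint, with a strictly positive kernel. Its top eigenvalue is simple and has a positive eigenfunction $\psi$. Consequently $\hat P_t\psi=e^{-\mu t}\psi$ for all $t$, and $\psi=e^{\mu t_0}\hat P_{t_0}\psi\approx S_{t_0}$. For $t>t_0$,
$$\hat p(t,x,y)=\int_D\hat p(t_0,x,z)\,\hat p(t-t_0,z,y)\,dz\approx\psi(x)\,\hat P_{t-t_0}\psi(y)\approx e^{-\mu t}\psi(x)\psi(y).\qquad∎$$

**Remark 4.6.** Let $X$ be isotropic stable and let $D$ be $C^{1,1}$, as in [4]. We have $\tau_B\le\sigma\le\tau_D$ for every ball $B\subset D$. Taking inner balls and using the estimates of the killed process from [6], we get
$$S_t(x)\approx1\wedge\frac{\delta(x)^{\alpha/2}}{\sqrt t},\qquad t\le1.$$
Since $V_t\approx W_t$, the right-hand side of (0.2) is then determined, up to constants, by the geometry of $D$ alone.

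### 4.1. The link distance

Let $\bar\ell\le\ell$ be the link distance defined by polygonal lines in $\overline D$.

**Corollary 4.7.** *For distinct $x,y\in D$ there are $c,C>0$ such that, for small $t$,*
$$ct^{\ell(x,y)}\le\hat p(t,x,y)\le Ct^{\bar\ell(x,y)}.$$
*In particular, if $\ell(x,y)=\bar\ell(x,y)$, then $\log\hat p(t,x,y)/\log t\to\ell(x,y)$ as $t\to0$.*

*Proof.* The lower bound is (4.1). If $k_\varepsilon^{(n)}(t,x,y)>0$, then $x$ and $y$ are joined by $n$ segments in $D$ and $n+1$ gaps shorter than $\varepsilon$. By compactness of $\overline D$, this is impossible if $n<\bar\ell(x,y)$ and $\varepsilon$ is small. The remaining terms in Lemma 4.5 are $O(t^{\bar\ell(x,y)})$ by Lemma 4.3. ∎

**Remark 4.8.** The equality $\ell=\bar\ell$ is generic. Let $(D_s)$ be a family of bounded domains with $\overline{D_s}\subset D_{s'}$ for $s'<s$. For fixed $n$, the sets $\{(x,y)\in D_s\times D_s:\bar\ell_s(x,y)\le n<\ell_s(x,y)\}$ are pairwise disjoint as $s$ varies. Hence, for all but countably many $s$, we have $\ell_s=\bar\ell_s$ almost everywhere.

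For instance, in the annulus $\{1<|x|<a\}$ let $\theta(x)=\arccos(1/|x|)$. Two points see each other exactly when $\angle(x,y)<\theta(x)+\theta(y)$. So, for almost all $x,y$, we have $\hat p(t,x,y)\approx t^n$ as $t\to0$, where $n\ge1$ is the least integer with
$$\angle(x,y)<\theta(x)+\theta(y)+2(n-1)\arccos(1/a).$$

## 5. The Harnack inequality

In this section $X$ is the isotropic $\alpha$-stable process, $J(z,w)=\nu(w-z)$, and $D$ is any open set. We call $u:D\to[0,\infty]$ *harmonic* in an open set $U\subset D$ if it has the mean value property of [4], that is,
$$u(x)=\mathbb E_x[\sigma_B<\sigma_D;\,u(X_{\sigma_B})]\qquad\text{for open }B\subset\subset U\text{ and }x\in B.$$
We say that the *Harnack inequality* holds in $D$ with constant $C$ if $u(x)\le Cu(x')$ whenever $u$ is harmonic in $B(x_0,2r)\subset D$ and $x,x'\in B(x_0,r/2)$.

**Theorem 5.1.**

(a) *The Harnack inequality holds in special Lipschitz domains, with $C=C(d,\alpha,L)$.*

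(b) *If $d<1+\alpha$, that is, if $d=2$ and $\alpha>1$, then it holds in every open set, with $C=C(\alpha)$.*

(c) *If $d\ge1+\alpha$, then it fails in a bounded $C^\infty$ domain, even for a single fixed ball.*

We recall some facts about a ball $B=B(x_0,r)$, see [2, 9, 16]. We write $aB=B(x_0,ar)$. We have $\sigma_B=\tau_B$ almost surely. The process leaves $B$ by a jump from $z\in B$ to $w\notin\overline B$, with joint density $G_B(x,z)\nu(w-z)$, where
$$G_B(x,z)\approx|x-z|^{\alpha-d}\Big(1\wedge\frac{\operatorname{dist}(x,B^c)\operatorname{dist}(z,B^c)}{|x-z|^2}\Big)^{\alpha/2}.\tag{5.1}$$
The Poisson kernel $\int_BG_B(x,z)\nu(w-z)\,dz$ has comparable values at all $x\in\frac12B$, uniformly in $w$.

For $w\in D\setminus\overline B$ let $B_w=\{z\in B:v(z,w)=1\}$. If $B\subset D$, then by convexity
$$B_w\text{ is a union of full chords of $B$, lying on rays from $w$.}\tag{5.2}$$

*Proof of (a) and (b).* Let $u$ be harmonic in $2B$. Then
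$$u(x)=\int_{D\setminus B}u(w)\int_{B_w}G_B(x,z)\,\nu(w-z)\,dz\,dw,\qquad x\in B.$$
It suffices to compare the inner integrals for different $x\in\frac12B$. If $w\in2B$, then $B_w=B$ and the inner integral is the Poisson kernel. If $w\notin2B$, then $|z-w|\approx|x_0-w|$ on $B$, so we only need to compare the integrals $\int_{B_w}G_B(x,z)\,dz$. By (5.1), for $x\in\frac12B$,
$$G_B(x,z)\approx G_B(x_0,z)\ \text{ for }z\in B\setminus\tfrac34B,\qquad G_B(x,z)\ge cr^{\alpha-d}\ \text{ for }z\in\tfrac78B.\tag{5.3}$$

(a) If $B_w$ misses $\frac34B$, we use the first part of (5.3). If $z\in B_w\cap\frac34B$, then $A(z,r/16)\subset B_w\cap\frac78B$ by (1.8). Then $\int_{B_w}G_B(x,z)\,dz\approx r^\alpha$ for all $x\in\frac12B$.

(b) By (5.2) and polar coordinates centred at $w$, it suffices to compare the integrals of $G_B(x,\cdot)$ along one chord. If the chord misses $\frac34B$, we use the first part of (5.3). Otherwise it contains a segment of length $r/8$ in $\frac78B$, so the integral is at least $cr^{\alpha-1}$. It is at most $C\int_0^{2r}s^{\alpha-2}\,ds=C'r^{\alpha-1}$, because $\alpha>1$. ∎

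*Proof of (c).* We construct a thin beam which crosses a fixed ball. Let $n_1,\dots,n_d\in\mathbb R^{d-1}$ be unit vectors forming a regular simplex centred at $0$. There is $\gamma\in(0,1]$ such that $\max_iy\cdot n_i\ge\gamma|y|$ for all $y\in\mathbb R^{d-1}$. Let
$$D=B(0,3d+5)\setminus\bigcup_{i=1}^d\overline{B\big((n_i,3i),1\big)} .$$
The holes are disjoint and tangent to the last coordinate axis. Put
$$\beta=\frac2{3d+5},\qquad\varrho=\beta\gamma,\qquad x_0=(\tilde0,3d+3),\qquad U=B(x_0,\varrho),\qquad U'=\tfrac14U.$$
For $k\ge1$ and $z\in U$ let $f_k(z)=\int_{B(0,1/k)}v(z,w)\,\nu(w-z)\,dw$.

*Step 1: if $w\in B(0,1)$ sees $z\in U$, then $|\tilde z|\le3|\tilde w|/\varrho$.* Choose $i$ with $\tilde z\cdot n_i\ge\gamma|\tilde z|$. The point of $[w,z]$ at height $3i$ is $(y,3i)$, where $y=(1-s)\tilde w+s\tilde z$ and $\beta\le s<1$. It lies outside the $i$-th hole, so $2y\cdot n_i<|y|^2$. Therefore
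$$2\varrho|\tilde z|-2|\tilde w|\le2y\cdot n_i\le|\tilde w|^2+|\tilde z|^2\le|\tilde w|+\varrho|\tilde z|,$$
which proves the claim.

*Step 2: $\int_Uf_k>0$.* The only linear relations among the $n_i$ are multiples of $\sum n_i=0$. Hence $\omega=-\sum_i3i\,n_i\ne0$. The numbers $-3i\,\omega\cdot n_i-|\omega|^2/d$ sum to zero, so they equal $\xi\cdot n_i$ for some $\xi\in\mathbb R^{d-1}$. The squared distance from the point $(\varepsilon(\xi+s\omega),s)$ to $(n_i,3i)$ is at least
$$1+2\varepsilon|\omega|^2/d-2\varepsilon(s-3i)\,\omega\cdot n_i+(s-3i)^2\ge1+2\varepsilon|\omega|^2/d-\varepsilon^2|\omega|^2 .$$
This exceeds $1$ for small $\varepsilon>0$. Letting $0\le s\le3d+3$, we obtain a segment in $D$ from $B(0,1/k)$ to $U$. Visibility is an open condition, so $f_k>0$ on a nonempty open set.

*Step 3: conclusion.* Let $\mu_k$ be the probability measure on $U$ with density $f_k/\int_Uf_k$. Define $u_k=\mathbf 1_{B(0,1/k)}/\int_Uf_k$ on $D\setminus U$, and for $x\in U$,
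$$u_k(x)=\mathbb E_x[\sigma_U<\sigma_D;\,u_k(X_{\sigma_U})]=\int_UG_U(x,z)\,\mu_k(dz).$$
By the strong Markov property, $u_k$ is harmonic in $U$. By Step 1, $\mu_k$ is carried by the $C/k$-neighbourhood of the last axis. Hence $u_k(x')$ stays bounded as $k\to\infty$, where $x'=x_0+(\varrho/8,0,\dots,0)\in U'$.

Also by Step 1, for $w\in B(0,1/k)$ every chord in $U_w$ passes within distance $C/k$ of $x_0$. So (5.2) and polar coordinates give $\mu_k(U')\ge c$ for large $k$.

For $C'/k\le s\le1$, the part of $U'$ carrying $\mu_k$ splits into at most $C/s$ sets of diameter less than $s$. By the Cauchy–Schwarz inequality,
$$\mu_k\otimes\mu_k\{(x,z)\in U'\times U':|x-z|<s\}\ge cs.$$
Since $d-\alpha\ge1$, (5.1) gives $G_U(x,z)\ge c|x-z|^{-1}$ on $U'\times U'$. Thus
$$\sup_{U'}u_k\ge\int_{U'}u_k\,d\mu_k\ge c\int_{C'/k}^1s\cdot s^{-2}\,ds\to\infty .$$
So $\sup_{U'}u_k/u_k(x')\to\infty$, and the Harnack inequality fails for the ball $U$. ∎
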